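\documentclass{amsart}
\usepackage{amssymb,amsthm}
\usepackage{esint}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof of convergence]{A short proof of the convergence of minimizers for the Alt-Phillips functional of negative powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Silva and Savin proved that, as $\gamma\to2$, suitably normalized minimizers $u\ge 0$ of
$$\int_\Omega \left(|\nabla u|^2+u^{-\gamma}\chi_{\{u>0\}}\right)dx$$
converge locally uniformly, together with their free boundaries, to minimizers of the Dirichlet-perimeter functional. We give a short, self-contained proof that uses only energy comparisons. The growth estimate follows from an approximate mean value property. The density estimates follow from one inequality of De Giorgi type, which holds for the measure of either phase with constants that stay bounded as $\gamma\to 2$.
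\end{abstract}

\maketitle

\section{Introduction}

In many singular limits, an energy of the form
$$\int_\Omega |\nabla u|^2+W(u)\,dx$$
concentrates on an interface and measures its area. For double-well potentials this is the theorem of Modica and Mortola \cite{MM,M}, which gives convergence of minimizers in $L^1$. Uniform convergence of the interfaces requires in addition that neither phase be too thin, and the necessary density estimates are due to Caffarelli and C\'ordoba \cite{CC}.

A similar limit occurs in free boundary theory. The potentials
$$W(t)=t^{-\gamma}\chi_{\{t>0\}},\qquad \gamma\in(0,2),$$
extend the family of Alt and Phillips \cite{AP} to negative powers, and their regularity theory was developed by De Silva and Savin in \cite{DS1}. In \cite{DS2} the same authors showed that, after a normalization, minimizers and their free boundaries converge locally uniformly as $\gamma\to2$. The limit minimizes the Dirichlet-perimeter functional of Athanasopoulos, Caffarelli, Kenig and Salsa \cite{ACKS}. For $\gamma$ near $2$ it is now known that, as for minimal surfaces, global minimizers are one-dimensional if $n\le7$ \cite{DS3} and may be singular if $n=8$ \cite{Z}.

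The purpose of this paper is to give a simpler proof of the main theorem of \cite{DS2}. The original proof, which is the only one we know, uses the viscosity free boundary condition from \cite{DS1} and three specially constructed one-dimensional barriers. Each density estimate is obtained there by an iteration in steps of the width of the transition layer, followed by a second argument at very small densities. We replace all this by three observations.

\smallskip

1) A minimizer differs from its average on a ball of radius $r$ by at most $C(n)r^{2/(2+\gamma)}$. This gives continuity, optimal growth and uniform convergence at once. The competitor we use is the one of \cite[Section 3]{DS1}, with the constant chosen so that the estimate is uniform in $\gamma$. For a short proof of optimal regularity by harmonic replacement in the case of positive powers, see \cite{Ma}.

2) Two functions can be joined in one step, at an explicit cost in energy. Joining a minimizer to $0$ gives the density of $\{u>0\}$, and joining it to a recovery sequence gives the minimality of the limit. The idea of averaging over translates of a profile is taken from \cite[Proposition 5.1]{DS2}. A steeper profile removes the cutoff function, the choice of a good annulus and the reduction to ordered functions that are needed there.

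3) Comparison with an explicit multiple of $(r^2-|x|^2)^{2/(2+\gamma)}$ gives an inequality in which $u$ enters only through its zero set. The density of $\{u=0\}$ then follows as it does for minimal surfaces. Subsolutions and the convexity of $W$ are already combined in \cite[Lemma 4.4]{DS2}. The new point is that the remainder in the convexity inequality absorbs the whole contribution of the set where $u$ is small and positive, so the transition layer never has to be examined.

\smallskip

Deriving density estimates from the Sobolev inequality and De Giorgi's iteration is a well-known scheme, see for example \cite[Section 4]{CRS}. Our compactness, lower semicontinuity and approximation arguments are variants of those in \cite{MM,M,DS2}. No result on the Alt-Phillips or Dirichlet-perimeter problem is assumed. We use only textbook facts on Sobolev and $BV$ functions, the coarea formula and Sard's theorem.

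Section 2 contains the notation and the statements. The growth estimate is proved in Section 3, the density estimates in Section 4, and the main theorem in Section 5.

\section{Main results}

Throughout, $\Omega\subset\R^n$ is a bounded Lipschitz domain, and $c$, $C$ are positive constants that depend only on $n$. We call such constants universal. For $\gamma\in(0,2)$ set
$$\beta:=1-\frac\gamma2,\qquad \alpha:=\frac{2}{2+\gamma},\qquad W_\gamma(s):=\frac{\beta^2}{4}s^{-\gamma}\ \ (s>0),\qquad W_\gamma(0):=0.$$
The normalized functional of \cite{DS2} is
$$J_\gamma(u,\Omega):=\int_\Omega|\nabla u|^2+W_\gamma(u)\,dx,\qquad u\in H^1(\Omega),\quad u\ge0.$$
We write $J$ and $W$ when $\gamma$ is fixed. A function $u$ of finite energy is a \emph{minimizer} if $J(u,\Omega)\le J(v,\Omega)$ for every nonnegative $v\in H^1(\Omega)$ that equals $u$ outside a compact subset of $\Omega$. The rescaling $r^{-\alpha}u(x_0+rx)$ takes minimizers to minimizers. We will see that minimizers are continuous, and we denote the free boundary by $F(u):=\Omega\cap\p\{u>0\}$.

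The normalization gives $(s^\beta)'=2\sqrt{W(s)}$. Hence, if $u$ has finite energy, then $u^\beta\in W^{1,1}$ and
\begin{equation}\label{MM}
|\nabla u^\beta|=2\sqrt{W(u)}\,|\nabla u|\le|\nabla u|^2+W(u).
\end{equation}
To see this, apply the chain rule to $\max\{u,\eps\}^\beta$ and let $\eps\to0$.

The one-dimensional solution
$$\varphi(t):=\Big(\frac{\beta}{2\alpha}\,t^+\Big)^\alpha$$
satisfies, for $t>0$,
\begin{equation}\label{ode}
\varphi'=\sqrt{W(\varphi)},\qquad 2\varphi''=W'(\varphi),\qquad(\varphi^\beta)'=(\varphi')^2+W(\varphi)=2W(\varphi).
\end{equation}
Since $\frac12<\alpha<1$ and $\alpha\beta=2\alpha-1$, we have
\begin{equation}\label{size}
\varphi(t)^\beta\le t^{2\alpha-1}\quad\mbox{for }t\ge0,\qquad\quad \tfrac12\beta t\le\varphi(t)\le\sqrt\beta\quad\mbox{for }0\le t\le1.
\end{equation}
We also use that $\beta^\beta\ge\frac12$, and that $\beta^\beta\to1$ as $\beta\to0$.

We begin with the two uniform estimates.

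\begin{thm}[Growth]\label{TG}
If $u$ minimizes $J_\gamma$ in $B_1$ and $u(0)=0$, then $u(x)\le C|x|^\alpha$ in $B_{1/2}$, with $C$ universal.
\end{thm}

\begin{thm}[Density estimates]\label{TD}
Let $\gamma\in[1,2)$. If $u$ minimizes $J_\gamma$ in $B_1$ and $0\in F(u)$, then for all $r\le\frac12$
$$|\{u>0\}\cap B_r|\ge c\,r^n,\qquad|\{u=0\}\cap B_r|\ge c\,r^n,$$
with $c$ universal.
\end{thm}

In \cite{DS2} the density estimates are stated also for $\gamma<1$. That range plays no role in the limit $\gamma\to2$, and we do not treat it.

Let $\mathcal A(\Omega)$ be the class of pairs $(u,E)$, where $u\in H^1(\Omega)$ is nonnegative, $E\subset\Omega$ has finite perimeter $P_\Omega(E)$, and $u=0$ a.e.\ in $E$. The Dirichlet-perimeter functional is
$$\mathcal F_\Omega(u,E):=\int_\Omega|\nabla u|^2dx+P_\Omega(E).$$
A pair is a minimizer if it has least energy among the pairs in $\mathcal A(\Omega)$ that agree with it outside a compact subset of $\Omega$. Since $E$ is defined only up to null sets, $\p E$ denotes, as usual, the set of $x\in\Omega$ such that both $E$ and $E^c:=\Omega\setminus E$ have positive measure in every ball centered at $x$.

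The main theorem is \cite[Theorem 2.5]{DS2}.

\begin{thm}\label{TM}
Let $\gamma_k\to2^-$, $\beta_k:=1-\gamma_k/2$, and let $u_k\in H^1(\Omega)$ be nonnegative functions with
$$\|u_k\|_{L^2(\Omega)}+J_{\gamma_k}(u_k,\Omega)\le M.$$
There is a pair $(u,E)\in\mathcal A(\Omega)$ such that, along a subsequence,
\begin{equation}\label{conv}
u_k\to u\ \mbox{ in }L^2(\Omega),\qquad u_k^{\beta_k}\to\chi_{E^c}\ \mbox{ and }\ \chi_{\{u_k>0\}}\to\chi_{E^c}\ \mbox{ in }L^1(\Omega).
\end{equation}
If in addition each $u_k$ minimizes $J_{\gamma_k}$, then along this subsequence:

a) $u_k\to u$ uniformly on compact subsets of $\Omega$;

b) $(u,E)$ minimizes $\mathcal F_\Omega$;

c) $F(u_k)\to\p E$ locally in the Hausdorff sense. That is, given a compact set $K\subset\Omega$ and $\eps>0$, for all large $k$ the set $F(u_k)\cap K$ lies in the $\eps$-neighborhood of $\p E$, and $\p E\cap K$ lies in the $\eps$-neighborhood of $F(u_k)$.
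\end{thm}

\section{Proof of Theorem \ref{TG}}

Write $\bar u_r(x):=\fint_{B_r(x)}u$. The growth estimate comes from the following mean value property.

\begin{lem}\label{mean}
A minimizer $u$ in $\Omega$ is continuous, and
$$|u(x)-\bar u_r(x)|\le Cr^\alpha\qquad\mbox{whenever }B_r(x)\Subset\Omega.$$
\end{lem}

\begin{proof}
Let $B:=B_r(x)$, let $h\ge0$ be the harmonic function with $u-h\in H^1_0(B)$, and let $\Psi(y):=\varphi(r-|y-x|)$. By \eqref{ode} and \eqref{size},
$$J(\Psi,B)\le Cr^{n-1}\varphi(r)^\beta\le Cr^{n-2+2\alpha}.$$
Both $u-h$ and $\Psi$ lie in $H^1_0(B)$, so their gradients are orthogonal to $\nabla h$ in $L^2(B)$. Moreover $W(h+\Psi)\le W(\Psi)$, because $\Psi>0$ in $B$. Hence
$$\int_B|\nabla h|^2+\int_B|\nabla(u-h)|^2\le J(u,B)\le J(h+\Psi,B)\le\int_B|\nabla h|^2+J(\Psi,B).$$
The Poincar\'e inequality gives $\fint_B|u-h|\le Cr^\alpha$. Since $h$ has the same average on $B_r(x)$ and on $B_{r/2}(x)$, we find
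$$|\bar u_r(x)-\bar u_{r/2}(x)|\le Cr^\alpha.$$
Apply this with the radii $2^{-j}r$. As $\alpha>\frac12$, the errors add up to at most $Cr^\alpha$. Thus the continuous functions $\bar u_{2^{-j}r}$ converge uniformly on $\{x: B_r(x)\Subset\Omega\}$, to a limit within $Cr^\alpha$ of $\bar u_r$. By the Lebesgue differentiation theorem this limit is a representative of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TG}]
Let $r:=|x|\in(0,\frac12)$. Since $u\ge0$ and $u(0)=0$, two applications of Lemma \ref{mean} give
\[
u(x)\le\bar u_r(x)+Cr^\alpha\le2^n\bar u_{2r}(0)+Cr^\alpha\le Cr^\alpha.\qedhere
\]
\end{proof}

\section{Density estimates}

We first compare a minimizer with a function that need not have the same boundary values. For an open set $U$, let $U_\delta:=\{x:\dist(x,U)<\delta\}$.

\begin{prop}\label{glue}
Let $u$ be a minimizer in $\Omega$, let $U_\delta\Subset\Omega$, and let $v\in H^1(U_\delta)$. If $L>0$ and $0\le u,v\le L$ in $U_\delta$, then
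$$J(u,U)\le J(v,U_\delta)+\frac6\delta\int_{U_\delta\setminus U}\Big(|u^\beta-v^\beta|+\frac{3L}{\delta}|u-v|\Big)dx.$$
\end{prop}

\begin{proof}
Set $\tau:=\delta/3$ and $\Lambda:=L/\tau$. Let $\psi$ be the inverse of $s\mapsto\int_0^s(\Lambda+\sqrt W)^{-1}$, extended by $0$ to the negative axis. On $(0,\infty)$ we have $\psi'=\Lambda+\sqrt{W(\psi)}$. Therefore $\psi(\tau)\ge L$, and
\begin{equation}\label{psi}
(\psi')^2+W(\psi)\le\big(2\sqrt{W(\psi)}+\Lambda\big)\psi'=(\psi^\beta+\Lambda\psi)'.
\end{equation}
With $d:=\dist(\cdot,U)$ and $t\in(0,\tau)$, define in $U_\delta$
$$\Psi_t^+:=\psi(d-t),\qquad\Psi_t^-:=\psi(2\tau+t-d),$$
$$w_t:=\max\big\{\min\{u,\Psi^+_t\},\,\min\{v,\Psi_t^-\}\big\}.$$
By \eqref{psi}, $\psi'\in L^2_{loc}(\R)$, so by Fubini's theorem these functions lie in $H^1(U_\delta)$ for a.e.\ $t$. We have $w_t=v$ in $U$, and $w_t=u$ where $d\ge2\tau+t$. Thus $w_t$ is a competitor for $u$.

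The two arguments of $\psi$ add up to $2\tau$, so at each point one of $\Psi_t^\pm$ is at least $L$. It follows that at each point $w_t$ equals $u$, or $v$, or one of the values $\Psi^\pm_t$ lying strictly between $u$ and $v$. Let $S_t^\pm$ be the subset of $U_\delta\setminus U$ where $\Psi_t^\pm$ lies strictly between $u$ and $v$. Minimality gives
$$J(u,U_\delta)\le J(w_t,U_\delta)\le J(u,U_\delta\setminus U)+J(v,U_\delta)+J(\Psi_t^+,S_t^+)+J(\Psi_t^-,S_t^-).$$
Integrating first in $t$ for fixed $x$, and using $|\nabla d|\le1$ and \eqref{psi}, we obtain
$$\int_0^\tau J(\Psi_t^\pm,S_t^\pm)\,dt\le\int_{U_\delta\setminus U}|u^\beta-v^\beta|+\Lambda|u-v|\,dx.$$
Now cancel $J(u,U_\delta\setminus U)$ and average over $t\in(0,\tau)$.
\end{proof}

In the rest of this section $\gamma\in[1,2)$, so $\beta\le\frac12$ and $\alpha\le\frac23$. We fix $q:=1+\frac1n$ and use the Sobolev inequality in the following form: if $\rho\in[\frac12,2]$ and $g\in W^{1,1}(B_\rho)$ vanishes on at least half of $B_\rho$, then
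\begin{equation}\label{sob}
\|g\|_{L^q(B_\rho)}\le C\int_{B_\rho}|\nabla g|\,dx.
\end{equation}
Both density estimates reduce to the classical iteration lemma of De Giorgi.

\begin{lem}\label{iter}
Let $\mu\in(0,1]$, and let $m\ge0$ be a nondecreasing function with
\begin{equation}\label{DG}
m(\rho)\le A\left(\frac{m(R)}{(R-\rho)^2}\right)^{1+\mu}\qquad\mbox{for }\ \tfrac12\le\rho<R\le1.
\end{equation}
If $m(1)$ is small enough, depending only on $A$ and $\mu$, then $m(\frac12)=0$.
\end{lem}

\begin{proof}
The numbers $m_j:=m(\frac12+2^{-j-1})$ satisfy $m_{j+1}\le16^{j+2}A\,m_j^{1+\mu}$. If $16^2A\,m_0^\mu\le16^{-1/\mu}$, then $m_j\le16^{-j/\mu}m_0$ by induction.
\end{proof}

After rescaling $B_r$ to $B_1$, Theorem \ref{TD} is contained in the next two lemmas.

\begin{lem}\label{pos}
If $u$ is a minimizer in $B_2$ and $0\in F(u)$, then $|\{u>0\}\cap B_1|\ge c$.
\end{lem}

\begin{proof}
Let $m(r):=|\{u>0\}\cap B_r|$. We may assume $m(1)\le\frac12|B_{1/2}|$. Fix $\frac12\le\rho<R\le1$. By Theorem \ref{TG}, $u\le C$ in $B_1$, so Proposition \ref{glue} with $v=0$ gives
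\begin{equation}\label{cacc}
e:=J(u,B_\rho)\le C\,\frac{m(R)}{(R-\rho)^2}.
\end{equation}
By \eqref{MM} and \eqref{sob}, $\|u^\beta\|_{L^q(B_\rho)}\le Ce$. H\"older's inequality with $\theta:=\gamma/(\gamma+q\beta)$ yields
$$m(\rho)=\int_{\{u>0\}\cap B_\rho}(u^{q\beta})^\theta(u^{-\gamma})^{1-\theta}dx\le(Ce)^{q\theta}\Big(\frac{4e}{\beta^2}\Big)^{1-\theta}\le Ce^{1+\theta/n}.$$
The last constant is universal because $1-\theta\le2\beta$ and $\beta^{-4\beta}\le16$. Also $\theta\ge\frac12$, since $q\beta\le1\le\gamma$. Hence $m(\rho)\le Ce^{1+\frac1{2n}}$ if $e\le1$, and this bound is trivial if $e>1$.

Together with \eqref{cacc}, this proves \eqref{DG} with $\mu=\frac1{2n}$ and $A$ universal. Since $0\in F(u)$ we have $m(\frac12)>0$, and Lemma \ref{iter} gives $m(1)\ge c$.
\end{proof}

\begin{lem}\label{zero}
If $u$ is a minimizer in $B_2$ and $u(0)=0$, then $|\{u=0\}\cap B_1|\ge c$.
\end{lem}

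\begin{proof}
Let $Z:=\{u=0\}$ and $m(r):=|Z\cap B_r|$. For $r\in[\frac12,1]$ define
$$\Psi=\Psi_r:=\varphi\big(\eta(r^2-|x|^2)\big),\qquad\eta:=\frac1{3n}.$$
This function has finite energy, is smooth and positive in $B_r$, and vanishes outside $B_r$. From \eqref{ode} and $(1-\alpha)\varphi'(t)=-t\varphi''(t)$ we compute, in $B_r$,
$$2\Delta\Psi=W'(\Psi)\,\eta^2\Big(4|x|^2+\frac{2n}{1-\alpha}(r^2-|x|^2)\Big).$$
Here $W'(\Psi)<0$, and the factor multiplying it is at most $6n\eta^2\le1$. Using also $2\eta\le1$, we get
\begin{equation}\label{sub}
2\Delta\Psi\ge W'(\Psi),\qquad|\nabla\Psi|^2\le W(\Psi)\qquad\mbox{in }B_r.
\end{equation}

\smallskip

\emph{Step 1: comparison with $\Psi$.} Let $f:=(\Psi-u)^+$ and $D:=\{u<\Psi\}$. Test the first inequality of \eqref{sub} with $(f-\eps)^+$, which has compact support in $B_r$. Since
\begin{equation}\label{dom}
f\,|W'(\Psi)|\le\Psi\,|W'(\Psi)|\le2W(\Psi)\in L^1(B_r),
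\end{equation}
we may let $\eps\to0$, and we find $-2\int_D\nabla\Psi\cdot\nabla f\ge\int_DW'(\Psi)f$. On the other hand, comparing $u$ with $\max\{u,\Psi\}$ gives
$$0\ge J(u,D)-J(\Psi,D)=\int_D|\nabla f|^2-2\nabla\Psi\cdot\nabla f+W(u)-W(\Psi)\,dx.$$
Therefore
\begin{equation}\label{key}
\int_D|\nabla f|^2+Q\,dx\le0,\qquad Q:=W(u)-W(\Psi)-W'(\Psi)(u-\Psi).
\end{equation}

\smallskip

\emph{Step 2: the zero set controls the energy.} Let $D':=\{6u<\Psi\}$, so that $Z\cap B_r\subset D'\subset D$. We claim that
\begin{equation}\label{abs}
J(u,D')+J(\Psi,D')\le20\int_ZW(\Psi)\,dx.
\end{equation}
As $W$ is convex on $(0,\infty)$, we have $Q\ge0$ in $D\setminus Z$. So \eqref{key} remains true with $D'$ in place of $D$. By \eqref{dom}, $Q\ge W(u)-3W(\Psi)$, and thus
\begin{equation}\label{X}
\int_{D'}|\nabla f|^2+W(u)\,dx\le3X,\qquad X:=\int_{D'}W(\Psi)\,dx<\infty.
\end{equation}
In $D'\setminus Z$ we have $W(u)\ge6W(\Psi)$, because $\gamma\ge1$. By \eqref{X}, this set contributes at most half of $X$, so $X\le2\int_ZW(\Psi)$. Finally, \eqref{sub} gives $|\nabla u|^2\le2|\nabla f|^2+2W(\Psi)$ in $D'$. Hence $J(u,D')\le8X$ and $J(\Psi,D')\le2X$, which proves \eqref{abs}.

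\smallskip

\emph{Step 3: conclusion.} Apply \eqref{sob} in $B_2$ to $g:=\big((\Psi/6)^\beta-u^\beta\big)^+$, which vanishes outside $D'$. By \eqref{MM} and \eqref{abs},
$$\|g\|_{L^q(B_2)}\le C\int_ZW(\Psi_r)\,dx.$$
Let $\frac12\le\rho<R\le1$ and $\frac{\rho+R}2\le r\le R$. In $Z\cap B_\rho$, \eqref{size} gives $g\ge\big(c\beta(R-\rho)\big)^\beta\ge c(R-\rho)$. Hence
\begin{equation}\label{iso}
(R-\rho)\,m(\rho)^{1/q}\le C\int_ZW(\Psi_r)\,dx.
\end{equation}
By \eqref{ode}, $\frac{d}{dr}\Psi_r(x)^\beta=4\eta r\,W(\Psi_r(x))$ for $r\neq|x|$. It follows that
$$\int_\rho^RW(\Psi_r)\,dr\le C\,\Psi_R^\beta\le C\chi_{B_R}.$$
Integrating \eqref{iso} over $r\in[\frac{\rho+R}2,R]$, we obtain
$$(R-\rho)^2\,m(\rho)^{1/q}\le C\,m(R).$$
This is \eqref{DG} with $\mu=\frac1n$ and $A$ universal.

If $m(1)$ were below the threshold in Lemma \ref{iter}, we would have $m(\frac12)=0$. For $r=\frac12$ this means $Q\ge0$ a.e.\ in $D$, and \eqref{key} forces $f=0$. Then $u(0)\ge\Psi_{1/2}(0)>0$, a contradiction.
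\end{proof}

\section{The Gamma convergence}

Fix a sequence $\gamma_k\to2^-$, and write $J_k$, $W_k$, $\beta_k$, $\varphi_k$ for the corresponding objects. We need a lower bound and an interior upper bound for the energies $J_k$.

\begin{lem}[Compactness and lower semicontinuity]\label{lsc}
If $\|u_k\|_{L^2(\Omega)}+J_k(u_k,\Omega)\le M$, then along a subsequence \eqref{conv} holds for some $(u,E)\in\mathcal A(\Omega)$, and
$$\mathcal F_U(u,E)\le\liminf J_k(u_k,U)\qquad\mbox{for every open set }U\subset\Omega.$$
\end{lem}

\begin{proof}
The functions $u_k$ are bounded in $H^1(\Omega)$. By \eqref{MM} and $s^\beta\le1+s$, the functions $u_k^{\beta_k}$ are bounded in $W^{1,1}(\Omega)$. So along a subsequence $u_k\to u\in H^1(\Omega)$ in $L^2$, and $u_k^{\beta_k}\to g\in BV(\Omega)$ in $L^1$.

Considering separately $s<\beta^2$, $\beta^2\le s\le1$ and $s>1$, we see that
$$|s^\beta-\chi_{\{s>0\}}|\le4\beta^{2\gamma-2}\,W(s)+(1-\beta^{2\beta})+\beta s\qquad\mbox{for all }s\ge0.$$
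Hence $u_k^{\beta_k}-\chi_{\{u_k>0\}}\to0$ in $L^1(\Omega)$. It follows that $g=\chi_{E^c}$ for a set $E$ of finite perimeter, and that \eqref{conv} holds. Passing to the limit in $u_k\chi_{\{u_k=0\}}=0$ gives $u=0$ a.e.\ in $E$.

Next, using \eqref{MM} in the set $\{u_k\le\beta_k\}$, we have
$$J_k(u_k,U)\ge\int_U|\nabla(u_k-\beta_k)^+|^2dx+\int_U\big|\nabla\big(\min\{u_k,\beta_k\}^{\beta_k}\big)\big|\,dx.$$
Here $(u_k-\beta_k)^+\to u$ in $L^2$, and $\min\{u_k,\beta_k\}^{\beta_k}\to\chi_{E^c}$ in $L^1$ because $\beta_k^{\beta_k}\to1$. We conclude by the lower semicontinuity of the Dirichlet integral and of the total variation.
\end{proof}

In the next lemma $v$ is not assumed to be continuous.

\begin{lem}[Approximation]\label{rec}
Let $(v,G)\in\mathcal A(\Omega)$ with $v\le L$, let $V\Subset\Omega$ be open, and let $\eps>0$. There are $v_k\in H^1(V)$ with $0\le v_k\le L+1$ such that
$$\limsup J_k(v_k,V)\le\mathcal F_\Omega(v,G)+\eps,$$
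$$\limsup\int_V|v_k^{\beta_k}-\chi_{G^c}|+|v_k-v|\,dx\le\eps.$$
\end{lem}

\begin{proof}
Fix an open set $V'$ with $V\Subset V'\Subset\Omega$, and a small $\sigma>0$.

\smallskip

\emph{Step 1: smoothing the pair.} Let $\zeta:\R\to[0,1]$ be smooth, with $\zeta(0)=1$ and $\zeta=0$ on $[\sigma,\infty)$. Let $v^\lambda$ and $\chi^\lambda$ be the mollifications of $v$ and $\chi_G$ at scale $\lambda$, and set $g:=\chi^\lambda\zeta(v^\lambda)$ in $V'$. As $\lambda\to0$ we have $g\to\chi_G\,\zeta(v)=\chi_G$ in $L^1(V')$. Also
$$\int_{V'}|\nabla g|\,dx\le P_\Omega(G)+\|\zeta'\|_{L^\infty}\int_{V'}\chi^\lambda|\nabla v^\lambda|\,dx,$$
and the last integral tends to $0$ because $\nabla v=0$ a.e.\ in $G$. Fix $\lambda$ so small that
$$\int_{V'}|\nabla g|\,dx\le P_\Omega(G)+\sigma,\qquad\|g-\chi_G\|_{L^1(V')}+\|v^\lambda-v\|_{L^1(V')}\le\sigma^2.$$
By the coarea formula and Sard's theorem, $g$ has a regular value $t\in(\sigma,1-\sigma)$ for which the smooth hypersurface $\Sigma:=\{g=t\}\subset V'$ satisfies
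\begin{equation}\label{area}
\mathcal H^{n-1}(\Sigma)\le\frac{P_\Omega(G)+\sigma}{1-2\sigma}.
\end{equation}
Let $\tilde G:=\{g\ge t\}$ and $\tilde v:=(v^\lambda-\sigma)^+$. By the choice of $\zeta$, $\tilde v=0$ on $\tilde G$. Moreover
\begin{equation}\label{close}
\int_V|\nabla\tilde v|^2\le\int_\Omega|\nabla v|^2,\qquad\int_V|\chi_{\tilde G}-\chi_G|+|\tilde v-v|\le(2+|\Omega|)\,\sigma.
\end{equation}

\smallskip

\emph{Step 2: adding the profile.} Let $d:=\min\{1,\dist(\cdot,\tilde G)\}$, with $d:=1$ if $\tilde G$ is empty, and set
$$v_k:=\tilde v+\varphi_k(d)\qquad\mbox{in }V.$$
For small $s>0$, each point of $\{d=s\}\cap V$ has the form $y-s\nabla g(y)/|\nabla g(y)|$, with $y$ in a fixed compact part of $\Sigma$. Hence there is $s_0\in(0,1)$ such that $\mathcal H^{n-1}(\{d=s\}\cap V)\le\mathcal H^{n-1}(\Sigma)+\sigma$ for $0<s<s_0$. The coarea formula, \eqref{ode} and \eqref{size} give
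\begin{align*}
J_k(\varphi_k(d),V)&\le\big(\mathcal H^{n-1}(\Sigma)+\sigma\big)\varphi_k(s_0)^{\beta_k}+2\varphi_k'(s_0)^2|V|\\
&\le\mathcal H^{n-1}(\Sigma)+\sigma+2\beta_ks_0^{-2}|V|.
\end{align*}
In particular $\varphi_k(d)$ is bounded in $H^1(V)$. It tends to $0$ uniformly, hence also weakly in $H^1(V)$, so $\int_V\nabla\tilde v\cdot\nabla\varphi_k(d)\to0$. In $V\cap\tilde G$ both $v_k$ and $\varphi_k(d)$ vanish, and in $V\setminus\tilde G$ we have $v_k\ge\varphi_k(d)>0$. Thus $W_k(v_k)\le W_k(\varphi_k(d))$ in $V$, and
$$\limsup J_k(v_k,V)\le\int_V|\nabla\tilde v|^2dx+\mathcal H^{n-1}(\Sigma)+\sigma.$$
Finally, $v_k\to\tilde v$ uniformly. Since $\frac12\beta_kd\le v_k\le L+1$, we also have $v_k^{\beta_k}\to1-\chi_{\tilde G}$ pointwise and boundedly in $V$. By \eqref{area} and \eqref{close}, the lemma follows if $\sigma$ is small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TM}]
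Lemma \ref{lsc} gives the subsequence, the pair $(u,E)$ and \eqref{conv}. Assume now that the $u_k$ are minimizers. After discarding finitely many terms, $\gamma_k\ge1$.

\smallskip

a) Let $K\subset\Omega$ be compact and $r<\min\{1,\dist(K,\p\Omega)\}$. By Lemma \ref{mean},
$$\sup_K|u_k-u_j|\le Cr^{1/2}+Cr^{-n}\|u_k-u_j\|_{L^1(\Omega)}.$$
Letting $j,k\to\infty$ and then $r\to0$ shows that $u_k$ converges uniformly on $K$.

\smallskip

b) Let $(v,G)\in\mathcal A(\Omega)$ agree with $(u,E)$ outside a compact set $K\subset\Omega$. Take an open set $U$ with $K\subset U\Subset\Omega$, and $\delta>0$ with $U_\delta\Subset\Omega$. By a), there is $L>0$ such that $u_k\le L$ and $u\le L$ in $U_\delta$. The pair $(\min\{v,L\},G)$ still agrees with $(u,E)$ in $U_\delta\setminus U$, and its energy is at most $\mathcal F_\Omega(v,G)$. Let $v_k$ be the functions given by Lemma \ref{rec} for this pair, with $V=U_\delta$ and $\eps>0$. By Proposition \ref{glue},
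$$J_k(u_k,U)\le J_k(v_k,U_\delta)+C(\delta,L)\int_{U_\delta\setminus U}|u_k^{\beta_k}-v_k^{\beta_k}|+|u_k-v_k|\,dx.$$
Let $k\to\infty$. From \eqref{conv} and Lemmas \ref{lsc} and \ref{rec} we obtain
$$\mathcal F_U(u,E)\le\mathcal F_\Omega(v,G)+\eps+C(\delta,L)\,\eps.$$
Letting $\eps\to0$, and then letting $U$ increase to $\Omega$, gives $\mathcal F_\Omega(u,E)\le\mathcal F_\Omega(v,G)$.

\smallskip

c) Suppose that $x_k\in F(u_k)\cap K$ and $x_k\to x$ along a subsequence. For every small $r$, Theorem \ref{TD} shows that $\{u_k>0\}$ and $\{u_k=0\}$ both have measure at least $cr^n$ in $B_r(x_k)$. By \eqref{conv}, the same holds for $E^c$ and $E$ in $B_r(x)$. Thus $x\in\p E$. As $K$ is compact, this proves the first inclusion.

For the second, cover $\p E\cap K$ by finitely many balls contained in $\Omega$, with centers on $\p E$ and radii less than $\eps/2$. By \eqref{conv}, for all large $k$ each of these balls meets both $\{u_k>0\}$ and $\{u_k=0\}$. Being connected, it contains a point of $F(u_k)$.
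\end{proof}

\end{document}
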